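\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate,1]{label={(\roman*)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\S}{\mathbf{S}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Kk}{\mathbf{K}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Hb}{\mathsf{H}}
\newcommand{\e}{\mathrm{e}}
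\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{Preferential relocations always enhance survival,\\ up to a sharp mean-field ceiling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a killed Markov chain on a finite set whose transitions are made from the state occupied a random time ago. Bertoin and Minchev proved, under tail assumptions on the law $\tau$ of this delay, that the persistence rate exceeds the rate $r$ of the ordinary chain unless $\tau$ is a Dirac mass. They also asked for which transition matrices it is bounded by a certain explicit constant $R$. We remove all the tail assumptions, and we show that the bound holds for every irreducible aperiodic matrix. The rate exists for every $\tau$, does not depend on the initial memory, and takes exactly the values in $[r,R)$. Uniformly in $\tau$, its distances to $r$ and to $R$ are of order $1-\sum_i\tau(i)^2$ and $\sum_i\tau(i)^2$ respectively, and we compute the leading term at both ends.
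\par\medskip\noindent
{\bfseries Keywords:} Markov chain with killing, persistence rate, preferential relocation, relative entropy, mean-field limit, linear prediction.
\par\medskip\noindent
{\bfseries Mathematics Subject Classification:} 60J10; 60F10; 60G25; 37D35.
\end{abstract}

\section{Introduction}

A random motion undergoes preferential relocations when it is repeatedly sent back to the place that it occupied at a random instant of its past. This mechanism is a relative of stochastic resetting \cite{EMS}. Boyer and Solis-Salas \cite{BSS} used it to describe foraging animals, and rigorous results on the resulting monkey walks can be found in \cite{MUB,AM}. Recently, Bertoin and Minchev \cite{BM} studied its effect on survival in a hostile environment.

Their model has two parameters. One is an irreducible aperiodic sub-stochastic matrix $\sigma$ on a finite set, whose killing probabilities are not all equal. The other is a law $\tau$ on $\N=\{0,1,\ldots\}$. At every step, the walker draws a fresh delay $T$ from $\tau$, returns to its position of $T$ steps ago, and moves from there, or dies, according to $\sigma$. When $T=0$ always, the probability of surviving $n$ steps is of order $r^n$, where $r$ is the Perron--Frobenius eigenvalue of $\sigma$. Write $\rr(\tau)$ for the spectral radius of the chain with relocations.

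The central result of \cite{BM}, Theorem 4.1 there, sharpens an earlier inequality for branching processes with memory. It states that the exponential rate of survival is at least $r$ for every initial memory. It also states that the inequality is strict for non-degenerate $T$, provided that either $T$ has a finite mean, or $\sigma$ has positive entries and $\P(T\geq n)=o(n^{-1/2})$. Under the second assumption, \cite[Corollary 5.2]{BM} gives an explicit constant $R$ such that $\liminf\rr(\tau)\geq R$ as $\max_i\tau(i)\to0$. Prompted by simulations, Bertoin and Minchev conclude by asking for which matrices one has $\rr(\tau)\leq R$ for all $\tau$, say with exponential tails. We know of no later work on these problems.

We settle both of them, for all $\sigma$ as above and all $\tau$. The survival probability always decays at the exponential rate $\rr(\tau)$, and the position of this rate between $r$ and $R$ is governed by the probability that two independent delays coincide,
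\[
\chi=\chi(\tau)=\sum_{i\geq0}\tau(i)^2 .
\]
Namely, Theorems \ref{T:gain} and \ref{T:disp} provide constants $0<c<C<\infty$, depending only on $\sigma$, such that
\begin{equation}\label{E:main}
c\,(1-\chi)\leq\log\frac{\rr(\tau)}{r}\leq C\,(1-\chi)
\qquad\text{and}\qquad
c\,\chi\leq\log\frac{R}{\rr(\tau)}\leq C\,\chi .
\end{equation}
For an animal that may choose how to use its memory, this means that any randomness in the delay helps, and that no choice is optimal. The ceiling $R$ is approached exactly when no single delay keeps a noticeable weight. The same theorems identify the leading terms in \eqref{E:main}. Near a Dirac mass, the gain depends on divisibility relations between the delays. For a dispersed law, the deficit is an explicit integral of Szeg\H{o} type, up to an error $O(\chi^{3/2})$.

The tail assumptions in \cite{BM} serve to ensure the unique ergodicity of an auxiliary chain. We avoid this issue by expressing $\rr(\tau)$ through a minimum of relative entropy over stationary processes, in the spirit of the variational principle for the pressure \cite{Walters}. We keep from \cite{BM} the idea of biasing by the Perron--Frobenius eigenfunction and using the concavity of the logarithm. The constant $R$ turns out to be a mean-field value, like the Lebowitz--Penrose limit for Kac potentials \cite{LP}, and our correction term is analogous to the Gaussian correction known in that theory \cite{LSB}. The bound $\rr(\tau)\leq R$ follows quickly from this point of view. Most of the work goes into making the estimates uniform in $\tau$ while allowing $\sigma$ to have zero entries.

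In Section \ref{S:rate}, we prove that the persistence rate exists and is continuous in $\tau$. Section \ref{S:entropy} contains the variational formula, the answer to the question of \cite{BM} (Corollary \ref{C:upper}), and a lemma on prediction errors. Section \ref{S:gain} compares $\rr(\tau)$ with $r$. Section \ref{S:disp} compares it with $R$, and ends with a large deviation principle for empirical measures and an example.

\section{The persistence rate of killed chains with relocations}\label{S:rate}

\subsection{Setting}

Let $S$ be a finite set and $\S=S^{\N}$. Measures on $S$ are row vectors, functions are column vectors, $1_S$ is the constant function $1$, and inequalities between vectors are coordinatewise. Throughout, as in \cite{BM}, the matrix $\sigma$ is sub-stochastic, irreducible, aperiodic, and not proportional to a stochastic matrix. We fix $\ell\geq1$ such that all entries of $\sigma^\ell$ are positive, and write $\sigma_{\min}$ for the smallest nonzero entry of $\sigma$. The law $\tau$ on $\N$ is arbitrary. The positive constants $c$ and $C$ may change from line to line. They depend on $\sigma$ only, and so do the constants implicit in $O(\cdot)$.

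To a sequence $(X_k)$ in $S$ we attach
\[
\X(k)=(X_k,X_{k-1},\ldots)\in\S
\qquad\text{and}\qquad
\theta_k=\sum_{i\geq0}\tau(i)\,\delta_{X_{k-1-i}}\in\calP(S).
\]
The killed chain with relocations started from the memory $\s=(s_0,s_1,\ldots)$ has $\X(0)=\s$. If it is alive at time $k-1$, then $X_k=t$ with conditional probability $\theta_k\sigma(t)$, and with the remaining probability it is killed and its lifetime is $\zeta=k$. We write $\P_\s$, or $\P_\s^\tau$, for its law. The transition operator
\[
\Kk\phi(\s)=\sum_{t\in S}\sum_{i\geq0}\tau(i)\sigma(s_i,t)\,\phi(t,s_0,s_1,\ldots)
\]
acts on continuous functions on the compact space $\S$. By Gelfand's formula, its spectral radius is
\[
\rr(\tau)=\lim_{n\to\infty}\sup_{\s\in\S}\P_\s(\zeta>n)^{1/n}.
\]
Finally, $\Hb(x)=-x\log x-(1-x)\log(1-x)$ denotes the binary entropy.

\subsection{The initial memory does not affect the rate}

When $\tau$ has a heavy tail, the chain consults its initial memory infinitely often. If $\sigma$ also has zero entries, this memory decides which trajectories are possible. We show that its influence is nevertheless subexponential.

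\begin{theorem}\label{T:rate}
For every law $\tau$, we have
\[
\lim_{n\to\infty}\P_\s(\zeta>n)^{1/n}=\rr(\tau)\qquad\text{uniformly in }\s\in\S .
\]
Moreover, $\tau\mapsto\rr(\tau)$ is uniformly continuous for the total variation distance.
\end{theorem}

By uniformity, the limit is the same for any random initial memory. For the proof, we encode relocations by a random forest, as is done for monkey walks in \cite{MUB}. A \emph{genealogy} is a map $P:\{1,\ldots,n\}\to\Z$ with $P(k)<k$ for all $k$. The weight of $x\in S^n$ for the pair $(P,\s)$ is $\prod_{k=1}^n\sigma(x_{P(k)},x_k)$, where $x_{-i}=s_i$ for $i\geq 0$. Let $W(P,\s)$ be the sum of these weights over $x$. Then
\begin{equation}\label{E:forest}
\sigma_{\min}^n\leq W(P,\s)\leq1
\qquad\text{and}\qquad
\P_\s(\zeta>n)=\E\,W(P,\s),
\end{equation}
where in the last expression $P(k)=k-1-T_k$ and the $T_k$ are i.i.d.\ with law $\tau$.

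Given two genealogies $P$ and $P'$, call $k$ a \emph{root} if $P(k)\leq0$ or $P(k)\neq P'(k)$. The \emph{depth} of $k$ is the least $j\geq0$ such that the iterate $P^j(k)$ is a root. This splits $\{1,\ldots,n\}$ into rooted trees, whose edges are common to $P$ and $P'$.

\begin{lemma}\label{L:repair}
Let $0<\eta\leq1/4$, and let $N$ be an integer with $(1-1/|S|)^N\leq\eta$. If at most $\eta n$ indices have depth less than $N\ell$, then for all $\s,\s'\in\S$,
\[
W(P,\s)\leq\e^{n\omega(\eta)}W(P',\s'),\qquad\text{where }\omega(\eta)=\Hb(2\eta)+2\eta\log(|S|/\sigma_{\min}).
\]
\end{lemma}

\begin{proof}
Let $x$ have positive weight for $(P,\s)$. We build a configuration $x'$ for $(P',\s')$ by a variant of Doeblin's coupling, treating the trees in increasing order of their roots.

Consider the tree with root $k_0$. The value $u_{-1}=x'_{P'(k_0)}$ is already known. Choose a path $u_{-1},u_0,u_1,\ldots$ in $S$ with $\sigma(u_{j-1},u_j)>0$ for all $j\geq0$. Say that a vertex $k$ of depth $j$ in this tree is a meeting point if $x_k=u_j$. Say that $k$ is \emph{intact} if one of its strict ancestors in the tree is a meeting point. Set $x'_k=x_k$ if $k$ is intact, and $x'_k=u_j$ otherwise. Since $x'$ and $x$ agree at meeting points,
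\[
(x'_{P'(k)},x'_k)=
\begin{cases}
(x_{P(k)},x_k)&\text{if $k$ is intact},\\
(u_{j-1},u_j)&\text{otherwise}.
\end{cases}
\]
As $\sigma^\ell$ is positive, the path can be drawn at random in such a way that $u_{\ell-1},u_{2\ell-1},\ldots$ are independent and uniform on $S$. A vertex of depth at least $N\ell$ then fails to be intact with probability at most $(1-1/|S|)^N\leq\eta$. We can therefore fix a path for which at most a fraction $\eta$ of these vertices fail to be intact.

Once all the trees are treated, at most $2\eta n$ indices are not intact. So the weight of $x'$ is at least $\sigma_{\min}^{2\eta n}$ times that of $x$. Also $x'$ differs from $x$ in at most $2\eta n$ places, so a given $x'$ arises from at most $\e^{n\Hb(2\eta)}|S|^{2\eta n}$ configurations $x$. Summing over $x$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:rate}]
Take $\eta$ and $N$ as in Lemma \ref{L:repair}, and set $J=N\ell$. Choose successively $\eta/J=\beta_{J-1}>\beta_{J-2}>\cdots>\beta_{-1}>0$ such that
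\[
2\,(\e\beta_{j-1}/\beta_j)^{\beta_j}\leq\sigma_{\min}\qquad\text{for }0\leq j<J.
\]
By Chernoff's bound, a sum of independent indicators with mean at most $\beta_{j-1}n$ exceeds $\beta_jn$ with probability at most $(\e\beta_{j-1}/\beta_j)^{\beta_jn}\leq(\sigma_{\min}/2)^n$.

Let $\tau$ and $\tau'$ be at total variation distance at most $\beta_{-1}/2$. Build $P$ and $P'$ from i.i.d.\ pairs $(T_k,T_k')$ with marginals $\tau$ and $\tau'$ and with $\P(T_k\neq T'_k)\leq\beta_{-1}/2$. The number of roots is a sum of independent indicators. Its mean is at most $n\beta_{-1}/2+\sum_{k\leq n}\P(T_k\geq k-1)$, which is at most $\beta_{-1}n$ for large $n$. Next, for a fixed set $A\subset\{1,\ldots,n\}$, the cardinality of $P^{-1}(A)$ is a sum of independent indicators with mean at most $|A|$.

We take a union bound over the $2^n$ sets $A$. Outside an event of probability at most $J\sigma_{\min}^n$, there are at most $\beta_0n$ roots, and for $1\leq j<J$ every set with $|A|\leq\beta_{j-1}n$ satisfies $|P^{-1}(A)|\leq\beta_jn$. By induction, at most $\beta_jn\leq\eta n/J$ indices then have depth $j$, for each $j<J$. Lemma \ref{L:repair} and \eqref{E:forest} thus give, for all large $n$ and all $\s,\s'$,
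\[
\P^\tau_\s(\zeta>n)\leq\big(\e^{n\omega(\eta)}+J\big)\,\P^{\tau'}_{\s'}(\zeta>n).
\]
Since $\omega(\eta)\to0$ as $\eta\to0$, the case $\tau'=\tau$ proves the first assertion. The general case gives $\rr(\tau)\leq\e^{\omega(\eta)}\rr(\tau')$, which proves the second.
\end{proof}

\section{Persistence and relative entropy}\label{S:entropy}

\subsection{A variational formula}

From now on, a \emph{process} is any random sequence $(X_k)_{k\in\Z}$ in $S$, without killing. We write $(\calF_k)$ for its natural filtration, $q_k\in\calP(S)$ for the conditional law of $X_k$ given $\calF_{k-1}$, and
\[
M_k=\delta_{X_k}-q_k
\]
for the associated martingale differences. For $q\in\calP(S)$ and a measure $y$ on $S$, put
\[
D(q\|y)=\sum_{t\in S}q(t)\log\frac{q(t)}{y(t)},
\]
with the usual conventions at zero. The next statement is a form of the variational principle for the pressure \cite[Chapter 9]{Walters}. Our potential may take the value $-\infty$, so we include the classical argument.

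\begin{theorem}\label{T:var}
For every process,
\begin{equation}\label{E:gibbs}
-\log\rr(\tau)\leq\liminf_{n\to\infty}\frac1n\sum_{k=1}^n\E\,D(q_k\|\theta_k\sigma).
\end{equation}
Furthermore, $-\log\rr(\tau)$ is the minimum of $\E\,D(q_0\|\theta_0\sigma)$ over stationary processes.
\end{theorem}

\begin{proof}
The conditional expectation of $\prod_{k=1}^n\theta_k\sigma(X_k)/q_k(X_k)$ given $\calF_0$ is at most $\P_{\X(0)}(\zeta>n)$. Jensen's inequality yields \eqref{E:gibbs}. It remains to find a stationary process with $\E D(q_0\|\theta_0\sigma)\leq-\log\rr(\tau)$.

Fix $\s$ and $n$, and let $(X_k)_{k\leq n}$ have the law $\P_\s(\,\cdot\mid\zeta>n)$. The product above then equals $\P_\s(\zeta>n)$ almost surely. Let $\nu_k$ be the law of $\X(k)$. The relative entropy of a probability measure $\mu$ with respect to a finite measure $\nu$ on $\S$ is
\[
H(\mu|\nu)=\sup\big\{\mu(\phi)-\nu(\e^\phi)+1:\ \phi\text{ continuous}\big\}
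\]
(see \cite[Section 1.4]{DE}), so it is jointly convex and lower semicontinuous. The measures $\nu_k$ and $\Kk^*\nu_{k-1}$ are obtained from $\nu_{k-1}$ by adding a first letter with the kernels $q_k$ and $\theta_k\sigma$. Hence $H(\nu_k|\Kk^*\nu_{k-1})=\E D(q_k\|\theta_k\sigma)$, and by convexity,
\[
H\Big(\frac1n\sum_{k=1}^n\nu_k\ \Big|\ \Kk^*\frac1n\sum_{k=0}^{n-1}\nu_k\Big)\leq-\frac1n\log\P_\s(\zeta>n).
\]
Along a subsequence, both averages converge weakly to the same law $\mu$. By Theorem \ref{T:rate}, $H(\mu|\Kk^*\mu)\leq-\log\rr(\tau)$. Erasing the first letter maps $\nu_k$ to $\nu_{k-1}$, so $\mu$ is shift invariant. It is thus the law of $\X(0)$ for a stationary process, and for this process $H(\mu|\Kk^*\mu)=\E D(q_0\|\theta_0\sigma)$.
\end{proof}

\subsection{The mean-field ceiling}

For a positive function $a$ on $S$, set $\sigma_a(s,t)=\sigma(s,t)a(t)$. Let $r_a$ be the Perron--Frobenius eigenvalue of $\sigma_a$ and $\rho_a\in\calP(S)$ its left eigenvector. The constant of \cite[Corollary 5.2]{BM} is
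\[
R=\sup\big\{r_a\exp(-\rho_a\log a):\ a\in(0,\infty)^S\big\}.
\]

\begin{lemma}\label{L:R}
We have $-\log R=\min_{\nu\in\calP(S)}D(\nu\|\nu\sigma)$, and any minimizer $p$ has full support. If $a_*(t)=p(t)/p\sigma(t)$ and $f=\sigma a_*$, then $f$ is not constant and
\begin{equation}\label{E:lagrange}
\log a_*=f-1-\log R .
\end{equation}
\end{lemma}

\begin{proof}
The function $F(\nu)=D(\nu\|\nu\sigma)$ is lower semicontinuous, and finite when $\nu$ has full support. Let $p$ be a minimizer. Since $F(p)<\infty$, the vector $p\sigma$ is positive on the support of $p$. If this support were not $S$, irreducibility would give a state $t$ with $p(t)=0<p\sigma(t)$. Then $F((1-x)p+x\delta_t)=F(p)+x\log x+O(x)<F(p)$ for small $x>0$, which is absurd.

The relation $\rho_a\sigma(t)a(t)=r_a\rho_a(t)$ shows that $\log r_a-\rho_a\log a=-F(\rho_a)$. As $\rho_{a_*}=p$, we get $\log R=-F(p)$. The partial derivatives of $F$ at $p$ are $\log a_*(s)+1-f(s)$, and they must all be equal. Since $pf=1$, their average under $p$ is $F(p)$, whence \eqref{E:lagrange}. If $f$ were constant, then so would be $a_*$ and $\sigma1_S$, which we have excluded.
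\end{proof}

We fix such a $p$ and write $\sigma_*=\sigma_{a_*}$, so that $p\sigma_*=p$ and $\sigma_*1_S=f$. Introduce
\[
\calD(q\|y)=\sum_{t\in S}\Big(q(t)\log\frac{q(t)}{y(t)}-q(t)+y(t)\Big),
\]
which is nonnegative and vanishes only for $q=y$. By \eqref{E:lagrange}, for all $q,\theta\in\calP(S)$,
\begin{equation}\label{E:tilt}
D(q\|\theta\sigma)=-\log R+\calD(q\|\theta\sigma_*)+(q-\theta)f .
\end{equation}
Taking $q=\theta$ shows that every minimizer is invariant for $\sigma_*$, so $p$ is unique. We can now answer the question raised in \cite{BM}.

\begin{corollary}\label{C:upper}
For every law $\tau$, we have $\rr(\tau)\leq R$. More precisely, $\log(R/\rr(\tau))$ is the minimum of $\E\,\calD(q_0\|\theta_0\sigma_*)$ over stationary processes, and every process satisfies
\begin{equation}\label{E:test}
\log\frac R{\rr(\tau)}\leq\limsup_{k\to\infty}\E\,\calD(q_k\|\theta_k\sigma_*).
\end{equation}
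\end{corollary}

\begin{proof}
We have $\E(q_k-\theta_k)f=\sum_i\tau(i)\E[f(X_k)-f(X_{k-1-i})]$. This vanishes for a stationary process. In general, its sum over $1\leq k\leq n$ is bounded in absolute value by $C\sum_i\tau(i)\min(i+1,n)=o(n)$. Now insert \eqref{E:tilt} in Theorem \ref{T:var}.
\end{proof}

\subsection{A uniform bound on prediction errors}

Both strict inequalities in $r<\rr(\tau)<R$ will come from the fact that no observable of the processes involved is nearly determined by its own past. This is clear when $\sigma$ has positive entries. In general it follows from aperiodicity.

\begin{lemma}\label{L:predict}
Let $\kappa>0$ and let $g:S\to\R$ be non-constant. There is $\delta=\delta(\sigma,\kappa,g)>0$ with the following property. For every law $\tau$ and every stationary process such that
\begin{equation}\label{E:domin}
\E\sum_{t\in S}\big(\kappa\,\theta_0\sigma(t)-q_0(t)\big)^+\leq\delta,
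\end{equation}
we have $\E[(g(X_0)-Z)^2]\geq\delta$ for every measurable function $Z$ of $(g(X_{-j}))_{j\geq1}$.
\end{lemma}

\begin{proof}
Suppose not. Then there is a sequence of laws $\tau$, stationary processes and predictors $Z$ along which both expectations tend to $0$. All limits below are taken along this sequence. We may assume that $\E q_0=\E\theta_0$, which is the law of $X_0$, converges to some $\nu$. Then $\nu\geq\kappa\nu\sigma$, so $\nu\geq\kappa^\ell\nu\sigma^\ell$ and $\nu$ has full support.

Write $\Ent$ for the entropy rate of a stationary sequence, that is, the conditional entropy of one term given all the earlier ones (see \cite{CT}). Call a set $A\subset S$ \emph{rigid} if $\Ent(1_A(X))\to0$. Rounding $Z$ to the nearest value of $g$ predicts $g(X_0)$ with a probability of error that tends to $0$. By Fano's inequality, $\Ent(g(X))\to0$. So the level sets of $g$ are rigid, and it suffices to prove that a rigid set is either empty or equal to $S$.

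Let $A$ be rigid. Since $\Ent(1_A(X))\geq\E\,\Hb(q_0(A))$ and $\Hb(x)\geq x(1-x)$, we have
\[
\E[1_{A^c}(X_0)q_0(A)]=\E[1_A(X_0)q_0(A^c)]=\E[q_0(A)q_0(A^c)]\longrightarrow0 .
\]
Set $A'=\{s:\sigma(s,A)>0\}$ and $A''=\{s:\sigma(s,A^c)>0\}$. These two sets cover $S$. We have $\theta_0\sigma(A)\geq\sigma_{\min}\theta_0(A')$ and $\theta_0\sigma(A^c)\geq\sigma_{\min}\theta_0(A'')$. As the left-hand side of \eqref{E:domin} tends to $0$, it follows that
\begin{equation}\label{E:rigid}
\E\big[1_{A^c}(X_0)\theta_0(A')+1_A(X_0)\theta_0(A'')\big]\longrightarrow0 .
\end{equation}
This expectation is at least $\E\theta_0(A'\cap A'')$, which tends to $\nu(A'\cap A'')$. Hence $A''$ is the complement of $A'$. In other words,
\begin{equation}\label{E:back}
1_A(t)=1_{A'}(s)\qquad\text{whenever }\sigma(s,t)>0 .
\end{equation}

The expectation in \eqref{E:rigid} now reads $\sum_i\tau(i)\P(1_A(X_0)\neq1_{A'}(X_{-1-i}))$. So there is an index $i$, varying along the sequence, for which the probability $\eta$ in this sum tends to $0$. By subadditivity of entropy, $\Ent(1_{A'}(X))\leq\Ent(1_A(X))+\Hb(\eta)$, and $A'$ is rigid too. We may thus iterate \eqref{E:back}. After $\ell$ steps, we obtain a set $A^{(\ell)}$ such that $1_A(t)=1_{A^{(\ell)}}(s)$ whenever $\sigma^\ell(s,t)>0$, that is, for all $s$ and $t$. So $1_A$ is constant.
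\end{proof}

\section{Relocations always enhance persistence}\label{S:gain}

This section compares $\rr(\tau)$ with the benchmark $r$. Let $h$ be a positive function with $\sigma h=rh$. It is not constant, because $\sigma 1_S$ is not. The stochastic matrix
\[
\pi(s,t)=\frac{\sigma(s,t)h(t)}{rh(s)}
\]
is irreducible and aperiodic, and we denote its invariant law by $m$. For real $x$, define
\[
1+\gamma(x)=
\begin{cases}
\sum_{s,t}m(s)\pi^x(s,t)\,h(s)/h(t)&\text{if }x\in\N,\\[2pt]
\sum_{s,t}m(s)m(t)\,h(s)/h(t)&\text{otherwise}.
\end{cases}
\]

\begin{theorem}\label{T:gain}
The following hold for every law $\tau$ on $\N$.
\begin{enumerate}
\item We have
\[
c\,(1-\chi)\leq\log\frac{\rr(\tau)}r\leq C\,(1-\chi).
\]
In particular, if $\tau$ is not a Dirac mass, then $\lim_n\P_\s(\zeta>n)^{1/n}>r$ for all $\s\in\S$.
\item For every $d\in\N$,
\[
\log\frac{\rr(\tau)}r=\sum_{i\neq d}\tau(i)\,\gamma\Big(\frac{i-d}{d+1}\Big)+O\big((1-\tau(d))^2\big),
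\]
where the implicit constant depends neither on $\tau$ nor on $d$.
\end{enumerate}
\end{theorem}

\begin{proof}
Define $\Phi:\calP(S)\to\calP(S)$ by $\Phi(\theta)(t)=\theta\sigma(t)h(t)/(r\,\theta h)$. Then
\[
D(q\|\Phi(\theta))=D(q\|\theta\sigma)+\log r+\log(\theta h)-q\log h .
\]
For a stationary process, put
\[
\Delta=\E\big[\log(\theta_0h)-\theta_0\log h\big]
\qquad\text{and}\qquad
\xi=\big(\E\,D(q_0\|\Phi(\theta_0))\big)^{1/2}.
\]
Since $\E q_0=\E\theta_0$, Theorem \ref{T:var} becomes
\begin{equation}\label{E:varh}
\log\frac{\rr(\tau)}r=\max\,(\Delta-\xi^2),
\end{equation}
with the maximum taken over stationary processes. There is at least one stationary process with $q_0=\Phi(\theta_0)$, that is, with $\xi=0$, because a Feller chain on the compact space $\S$ has an invariant law. This is the chain with weighted relocations of \cite{BM}. We do not need it to be unique.

(i) By Taylor's formula for the logarithm on $[\min h,\max h]$, the quantity $\log(\theta_0h)-\theta_0\log h$ lies between two positive constant multiples of the variance of $h$ under $\theta_0$. This variance equals
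\[
\frac12\sum_{i\neq j}\tau(i)\tau(j)\big(h(X_{-1-i})-h(X_{-1-j})\big)^2 .
\]
As $\sum_{i\neq j}\tau(i)\tau(j)=1-\chi$, we always have $\Delta\leq C(1-\chi)$, which gives the upper bound. A process with $\xi=0$ satisfies $q_0\geq\kappa\,\theta_0\sigma$ for $\kappa=\min h/(r\max h)$. By Lemma \ref{L:predict}, it satisfies $\E[(h(X_0)-h(X_{-j}))^2]\geq c$ for all $j\geq1$. So $\Delta\geq c(1-\chi)$ for this process, which gives the lower bound. The last assertion of (i) then follows from Theorem \ref{T:rate}.

(ii) Write $\eta=1-\tau(d)$ and $N=d+1$, and consider a stationary process with $\xi<\infty$. The ratio
\[
\frac{\theta_0h}{h(X_{-N})}=1+\sum_{i\neq d}\tau(i)\Big(\frac{h(X_{-1-i})}{h(X_{-N})}-1\Big)
\]
is $1+O(\eta)$ and is bounded away from $0$. By stationarity, the mean of its logarithm is $\Delta$. Hence
\begin{equation}\label{E:Delta}
\Delta=\sum_{i\neq d}\tau(i)\Big(\E\frac{h(X_0)}{h(X_{i-d})}-1\Big)+O(\eta^2).
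\end{equation}

We estimate the law of $(X_0,X_k)$ uniformly in $k$. Set $w_k=q_k-\delta_{X_{k-N}}\pi$. The map $\Phi$ is Lipschitz and $\Phi(\delta_s)=\delta_s\pi$, so Pinsker's inequality gives $\E\sum_t|w_k(t)|\leq C(\xi+\eta)$. Iterating the identity $\delta_{X_k}=\delta_{X_{k-N}}\pi+M_k+w_k$, we get for $J\geq1$
\begin{equation}\label{E:strands}
\delta_{X_k}=\delta_{X_{k-JN}}\pi^J+\sum_{j=0}^{J-1}M_{k-jN}\pi^j+\sum_{j=0}^{J-1}w_{k-jN}\pi^j .
\end{equation}
The vectors $M_k$ and $w_k$ have total mass $0$, and $\pi^j$ contracts such vectors at a geometric rate. So both sums are bounded by $C$, and the second one is $O(\xi+\eta)$ in $L^1$. The formula also holds for $J=\infty$, with first term $m$. In particular, the law of $X_0$ is $m+O(\xi+\eta)$.

If $k=JN$ with $J\geq1$, conditioning \eqref{E:strands} on $\calF_0$ gives
\[
\P(X_0=s,X_k=t)=m(s)\pi^J(s,t)+O(\xi+\eta).
\]
If $N$ does not divide $k$, we use \eqref{E:strands} with $J=\infty$ for both $X_0$ and $X_k$. The two martingale series involve disjoint sets of times, so they are centered and uncorrelated. Therefore
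\[
\P(X_0=s,X_k=t)=m(s)m(t)+O(\xi+\eta).
\]
Since $i-d>-N$, these two cases cover all the terms of \eqref{E:Delta}, and
\[
\Delta-\xi^2=\sum_{i\neq d}\tau(i)\gamma\Big(\frac{i-d}{N}\Big)+O(\eta\xi+\eta^2)-\xi^2 .
\]
In \eqref{E:varh}, the lower bound follows by taking $\xi=0$, and the upper bound follows from $C\eta\xi-\xi^2\leq C^2\eta^2/4$.
\end{proof}

\begin{remark}
Aperiodicity cannot be dropped from the last assertion of (i). Suppose that $S$ has two points, $\sigma$ has zero diagonal, $\tau$ is carried by $2\N$, and the initial memory alternates between the two points. Then relocations never change the position, and the rate of survival is $r$.
\end{remark}

\section{Dispersed relocations and the approach to the ceiling}\label{S:disp}

We now compare $\rr(\tau)$ with $R$. Recall $p$, $f$ and $\sigma_*$ from Section \ref{S:entropy}, and set $b=f-1_S$. Then $b\neq0$ and $pb=0$. By the Perron--Frobenius theorem, $\sigma_*^jb$ tends to $0$ at a geometric rate. For complex $w$ with $|w|\leq1$, we may thus define
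\[
b_w=\sum_{j\geq0}w^j\sigma_*^jb
\qquad\text{and}\qquad
\Psi(w)=|w|^2\sum_{s\in S}p(s)|b_w(s)|^2 .
\]
Let $\hat\tau(z)=\sum_i\tau(i)z^{i+1}$, and write $\oint$ for the average over the unit circle, so that $\oint|\hat\tau|^2=\chi$. The correction term is
\[
\calE(\tau)=\frac12\oint\log\big(1+\Psi(\hat\tau)\big).
\]
The vector $b_w$ is continuous in $w$ and never vanishes, because $b_w-w\sigma_*b_w=b$. Hence
\begin{equation}\label{E:order}
c\chi\leq\calE(\tau)\leq C\chi .
\end{equation}

\begin{theorem}\label{T:disp}
The following hold for every law $\tau$ on $\N$.
\begin{enumerate}
\item We have $\log\rr(\tau)=\log R-\calE(\tau)+O(\chi^{3/2})$.
\item We have $c\chi\leq\log(R/\rr(\tau))\leq C\chi$.
\end{enumerate}
\end{theorem}

The plan for (i) is as follows. When $\chi$ is small, $q_k$ and $\theta_k\sigma_*$ are close to $p$, where $\calD$ is nearly quadratic. The minimization in Corollary \ref{C:upper} then reduces to a problem of linear prediction. Its solution supplies a test process for one bound and a dual variable for the other.

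\subsection{A problem of linear prediction}

We use two classical formulas, for which we refer to \cite{WM,HL} and to the survey \cite{Bingham}.

\begin{theorem}[Szeg\H{o} and Kolmogorov; Wiener and Masani]\label{T:szego}
\leavevmode
\begin{enumerate}
\item Let $(Y_k)$ be a real, centered, square-integrable stationary sequence. Let $\varphi$ be the density, with respect to the uniform law on the circle, of the absolutely continuous part of its spectral measure. Then the least mean square error in the linear prediction of $Y_0$ from $(Y_{-j})_{j\geq1}$ is $\exp\oint\log\varphi$.
\item Let $Q$ be a continuous function from the circle to the positive definite Hermitian matrices. Suppose that $K$ minimizes $\tr\oint K^*QK$ among the matrix series $K(z)=\Id+\sum_{j\geq1}K_jz^j$ with square-summable coefficients. Then
\[
\log\det\oint K^*QK=\oint\log\det Q .
\]
\end{enumerate}
\end{theorem}

Let $\calH$ be the space of real row vectors, with the scalar product $\langle x,y\rangle=\sum_tx(t)y(t)/p(t)$ and the norm $|\cdot|$. Then $p$ is a unit vector, and its orthogonal complement $\calH_0$ consists of the vectors of total mass $0$. Write $\iota:\calH_0\to\calH$ for the inclusion and $\Pi:\calH\to\calH_0$ for the orthogonal projection. Define $B:\calH_0\to\calH$ by $Bx=x\sigma_*$, and set $A=\Pi B$. Since $\sigma_*1_S=f$ and $p\sigma_*=p$, we have for $x\in\calH_0$
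\begin{equation}\label{E:AB}
Bx=Ax+(xb)\,p\qquad\text{and}\qquad A^jx=\Pi(x\sigma_*^j).
\end{equation}
By the Perron--Frobenius theorem, $A^j$ tends to $0$ at a geometric rate.

A \emph{filter} is a series $F(z)=\sum_{j\geq1}F_jz^j$, without constant term, whose coefficients are linear maps $\calH_0\to\calH$ with $\sum_j\tr(F_j^*F_j)<\infty$. Filters form a real Hilbert space, with scalar product $(F,G)=\sum_j\tr(F_j^*G_j)$ and norm $\|\cdot\|$. Let $\calU$ be the subspace of filters whose coefficients take values in $\calH_0$. We set
\[
\Lambda^0=-\hat\tau B,\qquad L=\iota-\hat\tau B,\qquad V=\inf_{U\in\calU}\|\Lambda^0+LU\|^2 .
\]

\begin{lemma}\label{L:LQ}
The infimum is attained at some $U\in\calU$. With $\Lambda=\Lambda^0+LU$, we have
\[
\|U\|+\|\Lambda\|+\|\Lambda^0\|\leq C\sqrt\chi,\qquad(\Lambda,\Lambda^0)=V,\qquad(\Lambda,LU')=0\ \text{ for all }U'\in\calU .
\]
Moreover, $V=2\calE(\tau)+O(\chi^2)$.
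\end{lemma}

\begin{proof}
Let $|z|=1$ and $w=\hat\tau(z)$. By \eqref{E:AB}, on the complexification of $\calH_0$,
\begin{equation}\label{E:Lx}
|L(z)x|^2=|(\Id-wA)x|^2+|w|^2|xb|^2 .
\end{equation}
The inverse of $\Id-wA$ is bounded uniformly for $|w|\leq1$. By Parseval's identity, $c\|U'\|\leq\|LU'\|\leq C\|U'\|$ on $\calU$. So $L\calU$ is closed, and $\Lambda$ is the component of $\Lambda^0$ orthogonal to $L\calU$. Since $\|\Lambda^0\|\leq C\sqrt\chi$, all the claims but the last follow.

We have $L(\Id+U)=\iota+\Lambda$, and therefore
\[
\oint(\Id+U)^*L^*L(\Id+U)=\Id+\sum_{j\geq1}\Lambda_j^*\Lambda_j .
\]
The trace of this matrix is $\dim\calH_0+\|\Lambda^0+LU\|^2$, which $U$ minimizes. Allowing complex coefficients does not lower the minimum, because $L$ and $\Lambda^0$ have real coefficients. The matrix $\sum_j\Lambda_j^*\Lambda_j$ is positive semidefinite with trace $V\leq C\chi$. Theorem \ref{T:szego}(ii) thus gives
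\[
\oint\log\det(L^*L)=\log\det\Big(\Id+\sum_{j\geq 1}\Lambda_j^*\Lambda_j\Big)=V+O(\chi^2).
\]

By \eqref{E:AB} and $pb=0$, the linear form $x\mapsto((\Id-wA)^{-1}x)b$ equals $x\mapsto xb_w$. Since $pb_w=0$, its squared norm on $\calH_0$ is $\sum_sp(s)|b_w(s)|^2$. By \eqref{E:Lx} and the determinant formula for a perturbation of rank one,
\[
\det(L^*L)=|\det(\Id-\hat\tau A)|^2\,\big(1+\Psi(\hat\tau)\big).
\]
Finally, $\log|\det(\Id-\hat\tau(z)A)|$ is harmonic in the unit disc, continuous on its closure, and zero at $z=0$. Its average over the circle vanishes, so $\oint\log\det(L^*L)=2\calE(\tau)$.
\end{proof}

Filters act on the martingale differences of a process through the $L^2$-convergent series $(F*M)_k=\sum_{j\geq1}F_jM_{k-j}$. We also write
\[
u_k=q_k-p,\qquad y_k=\theta_k\sigma_*,\qquad(\T x)_k=\sum_{i\geq0}\tau(i)x_{k-1-i},
\]
and $\|x\|_\alpha=(\E|x|^\alpha)^{1/\alpha}$ for a random vector $x$. Since $\delta_{X_k}=p+u_k+M_k$, we have the exact linear relations
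\begin{equation}\label{E:linear}
y-p=B\T u-\Lambda^0*M\qquad\text{and}\qquad q-y=u-B\T u+\Lambda^0*M .
\end{equation}

\begin{lemma}\label{L:mart}
For every process, all nonzero filters $F,G$, all $k\in\Z$ and all $x>0$,
\begin{gather}
\P\big(|(F*M)_k|>x\big)\leq C\exp\big(-cx^2/\|F\|^2\big),\label{E:azuma}\\
\big|\E\langle(F*M)_k,(G*M)_k\rangle-(F,G)\big|\leq C\|F\|\,\|G\|\sup_{j\in\Z}\|u_j\|_1 .\label{E:cov}
\end{gather}
\end{lemma}

\begin{proof}
For \eqref{E:azuma}, apply Azuma's inequality to each coordinate of the partial sums and pass to the limit. Next, let $\Sigma(q)$ be the covariance operator on $\calH_0$ of $\delta_Y-q$, where $Y$ has law $q$. It is a polynomial function of $q$. Moreover $\Sigma(p)=\Id$, because $\sum_tp(t)\langle\delta_t-p,x\rangle^2=|x|^2$ for $x\in\calH_0$. By orthogonality of martingale differences, the expectation in \eqref{E:cov} equals $\sum_j\tr(F_j^*G_j\,\E\Sigma(q_{k-j}))$. The Cauchy--Schwarz inequality completes the proof.
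\end{proof}

\subsection{Proof of Theorem \ref{T:disp}}

Write $\Gamma=\log(R/\rr(\tau))$, and take $U$ and $\Lambda$ from Lemma \ref{L:LQ}. Recall that $\chi\leq1$.

\medskip\noindent
\emph{Step 1: $\Gamma\leq V/2+C\chi^{3/2}$.}
We construct a test process. Set
\[
\kappa=\frac{\min p}{2\max f}\qquad\text{and}\qquad\eta=\frac12\,\kappa^\ell\,(\min f)\min_{s,t}\sigma_*^\ell(s,t)>0 .
\]
Let the $X_k$ for $k\leq0$ be i.i.d.\ with law $p$. Put $v=U*M$, and note that $v_k$ and $y_k$ are $\calF_{k-1}$-measurable. For $k\geq1$, define recursively the event $\Omega_k=\{p+v_k\geq p/2,\ \min_ty_k(t)\geq\eta\}$, and draw $X_k$ with the conditional law
\[
q_k=p+v_k\quad\text{on }\Omega_k,\qquad q_k=\frac{y_k}{y_k1_S}\quad\text{on }\Omega_k^c .
\]

We first show that $\Omega_k^c$ is unlikely. The mass $y_k1_S=\theta_kf$ lies in $[\min f,\max f]$, so $q_k\geq\kappa y_k$ for all $k\in\Z$ and in all cases. Hence $y=(\T q+\T M)\sigma_*\geq\kappa(\T y)\sigma_*+(\T M)\sigma_*$. Iterating,
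\[
y\geq\kappa^\ell(\T^\ell y)\sigma_*^\ell+\sum_{j=1}^\ell\kappa^{j-1}(\T^jM)\sigma_*^j .
\]
Every coordinate of the first term is at least $2\eta$. The second term has the form $F*M$ with $\|F\|\leq C\sqrt\chi$, because $|\hat\tau^j|\leq|\hat\tau|$. Applying \eqref{E:azuma} to $F$ and to $U$, we get
\[
\P(\Omega_k^c)\leq C\e^{-c/\chi}\qquad\text{for }k\geq1 .
\]

Let $e=u-v$. By \eqref{E:azuma}, $\|v_k\|_6\leq C\sqrt\chi$, and so $\|e_k\|_6\leq C$, for all $k\in\Z$. For $k\geq1$, the vector $e_k$ vanishes on $\Omega_k$, and H\"older's inequality gives $\|e_k\|_3\leq C\chi$. Since $u_k=0$ for $k\leq0$, it follows from this, \eqref{E:linear} and \eqref{E:azuma} that
\begin{equation}\label{E:third}
\|u_k\|_3+\|y_k-p\|_3\leq C\sqrt\chi\qquad\text{for all }k\in\Z .
\end{equation}
Next, $v-B\T v=(LU)*M$, so \eqref{E:linear} reads
\[
q-y=\Lambda*M+e-B\T e .
\]
The weight that $(\T e)_k$ gives to nonpositive times tends to $0$ as $k\to\infty$. Thus $\limsup_k\|e_k-B(\T e)_k\|_2\leq C\chi$. By \eqref{E:cov} and \eqref{E:third}, $\E|(\Lambda*M)_k|^2=V+O(\chi^{3/2})$. As $V\leq C\chi$, we obtain
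\[
\limsup_{k\to\infty}\E|q_k-y_k|^2\leq V+C\chi^{3/2}.
\]

On $\Omega_k$, the coordinates of $q_k$ and $y_k$ lie in a fixed compact subinterval of $(0,\infty)$. Taylor's formula at $(p,p)$ gives there
\[
\calD(q_k\|y_k)\leq\tfrac12|q_k-y_k|^2+C\big(|u_k|+|y_k-p|\big)^3 .
\]
On $\Omega_k^c$, we have $\calD(q_k\|y_k)=\theta_kf-1-\log(\theta_kf)\leq C$. Taking expectations and using \eqref{E:test} completes Step 1. In particular, $\Gamma\leq C\chi$.

\medskip\noindent
\emph{Step 2: $\Gamma\geq V/2-C\chi^{3/2}$.}
By Corollary \ref{C:upper}, there is a stationary process with $\E\calD(q_0\|y_0)=\Gamma$. We work with it until the end of the proof. The coordinates of $q_0$ and $y_0$ are bounded, and $x\log x$ is uniformly convex on bounded intervals. So $\calD(q_0\|y_0)\geq c|q_0-y_0|^2$, and
\begin{equation}\label{E:close}
\E|q_0-y_0|^2\leq C\Gamma\leq C\chi .
\end{equation}
Projecting \eqref{E:linear} on $\calH_0$ gives $u-A\T u=\Pi(q-y-\Lambda^0*M)$. Hence
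\[
u=\sum_{j\geq0}A^j\T^j\,\Pi(q-y-\Lambda^0*M).
\]
By Minkowski's inequality, \eqref{E:close} and \eqref{E:azuma}, and then by \eqref{E:linear},
\begin{equation}\label{E:apriori}
\|u_0\|_2+\|y_0-p\|_2\leq C\sqrt\chi .
\end{equation}

Let $\lambda=(\Lambda*M)_0$. For $x,y\geq0$ and real $\phi$, we have the elementary inequalities
\[
x\log\frac xy-x+y\geq(x-y)\phi-y(\e^\phi-1-\phi),
\qquad
\e^\phi-1-\phi\leq\frac{\phi^2}2+|\phi|^3\e^{|\phi|}.
\]
We apply them with $\phi=\lambda(t)/p(t)$ and sum over $t$, to get
\[
\calD(q_0\|y_0)\geq\langle q_0-y_0,\lambda\rangle-\tfrac12|\lambda|^2-C|y_0-p|\,|\lambda|^2-C|\lambda|^3\e^{C|\lambda|}.
\]
By \eqref{E:azuma} and \eqref{E:apriori}, the last two terms have expectation $O(\chi^{3/2})$. By \eqref{E:cov}, \eqref{E:apriori} and Lemma \ref{L:LQ}, both $\E|\lambda|^2$ and $\E\langle(\Lambda^0*M)_0,\lambda\rangle$ equal $V+O(\chi^{3/2})$. In view of \eqref{E:linear}, this yields
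\[
\Gamma\geq\frac V2+\E\langle u_0-B(\T u)_0,\lambda\rangle-C\chi^{3/2}.
\]

It remains to check that the middle term vanishes. For $j\in\Z$, define $U'_j:\calH_0\to\calH_0$ by $U'_jx=\E[\langle M_{-j},x\rangle u_0]$. Since $u_0$ is $\calF_{-1}$-measurable, $U'_j=0$ for $j\leq0$. The martingale differences are bounded and orthogonal, so Bessel's inequality shows that $U'=\sum_jU_j'z^j$ belongs to $\calU$. By stationarity and Lemma \ref{L:LQ},
\[
\E\langle u_0-B(\T u)_0,\lambda\rangle
=\sum_{j\geq1}\tr\Big[\Lambda_j^*\Big(U'_j-\sum_{i\geq0}\tau(i)BU'_{j-1-i}\Big)\Big]
=(\Lambda,LU')=0 .
\]
This completes Step 2. Since $V/2=\calE(\tau)+O(\chi^2)$, part (i) is proved.

\medskip\noindent
\emph{Step 3: proof of (ii).}
Part (i) and \eqref{E:order} give the upper bound. They also give the lower bound when $\chi\leq\chi_0$, for some $\chi_0>0$ depending only on $\sigma$. We must show that $\Gamma\geq c$ when $\chi>\chi_0$.

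We have $y_0\geq(\min a_*)\,\theta_0\sigma$. By \eqref{E:close}, either $\Gamma\geq c$ and we are done, or Lemma \ref{L:predict} applies with $\kappa=\min a_*$ and $g=f$. Consider the second case, and let $\varphi$ be the density of the absolutely continuous part of the spectral measure of $f(X_k)-\E f(X_0)$. Then $\oint\varphi\leq C$, and Theorem \ref{T:szego}(i) gives $\oint\log\varphi\geq-C$.

Let $E$ be the subset of the circle where $|\hat\tau|^2\geq\chi_0/2$, and let $|E|$ be its uniform measure. Since $|\hat\tau|\leq1$ and $\oint|\hat\tau|^2>\chi_0$, we have $|E|\geq\chi_0/2$. As $\log\varphi\leq\varphi$ outside $E$, we also have $\oint1_E\log\varphi\geq-C$. Jensen's inequality gives $\oint1_E\varphi\geq|E|\,\e^{-C/|E|}\geq c$. Finally, $(y_0-q_0)1_S=\theta_0f-1$, so by \eqref{E:close},
\[
C\Gamma\geq\Var(\theta_0f)\geq\oint|\hat\tau|^2\varphi\geq\frac{\chi_0}2\oint1_E\varphi\geq c .
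\]
The theorem is proved.\qed

\subsection{Two consequences and an example}

We can first describe all the possible persistence rates.

\begin{corollary}\label{C:range}
The set of values of $\rr(\tau)$ is exactly $[r,R)$. For any sequence of laws $(\tau_n)$, we have $\rr(\tau_n)\to R$ if and only if $\max_i\tau_n(i)\to0$, and $\rr(\tau_n)\to r$ if and only if $\max_i\tau_n(i)\to1$.
\end{corollary}

\begin{proof}
The two equivalences follow from \eqref{E:main} and $(\max\tau)^2\leq\chi\leq\max\tau$. By Theorem \ref{T:rate}, the set of values is an interval. By \eqref{E:main}, its minimum is $r$, and its supremum $R$ is not attained.
\end{proof}

We turn to the empirical measure $\mathcal L_n=n^{-1}\sum_{k=1}^n\delta_{X_k}$. Let $I$ be its Donsker--Varadhan rate function for the killed chain without relocations. It is shown in \cite[Theorem 4.2]{BM} that the large deviation lower bound with rate function $I$ still holds with relocations. The preceding results give a full principle.

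\begin{corollary}\label{C:LDP}
For every law $\tau$, there is a convex lower semicontinuous function $I_\tau$ on $\calP(S)$ such that, for every $\s\in\S$, the measures $\P_\s(\mathcal L_n\in\cdot\,,\zeta>n)$ satisfy the large deviation principle with rate function $I_\tau$. We have
\[
D(\nu\|\nu\sigma)\leq I_\tau(\nu)\leq I(\nu)\qquad\text{for all }\nu\in\calP(S).
\]
For every open $O\subset\calP(S)$, $\inf_OI_\tau$ tends to $\inf_{\nu\in O}D(\nu\|\nu\sigma)$ as $\max_i\tau(i)\to0$.
\end{corollary}

\begin{proof}
For $\phi\in\R^S$, we apply our results to a sub-stochastic multiple of $\sigma_{\exp\phi}$. If that matrix is proportional to a stochastic one, its three rates $r$, $\rr(\tau)$ and $R$ all equal its common row sum. So in every case the limit
\[
\psi_\tau(\phi)=\lim_{n\to\infty}\frac1n\log\E_\s\big[\e^{n\mathcal L_n\phi};\,\zeta>n\big]
\]
exists, is independent of $\s$, and is continuous in $\tau$. Furthermore,
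\[
\psi_{\delta_0}(\phi)\leq\psi_\tau(\phi)\leq\max_{\nu\in\calP(S)}\big(\nu\phi-D(\nu\|\nu\sigma)\big),
\]
and $\psi_\tau(\phi)$ tends to the right-hand side as $\max_i\tau(i)\to0$. Let $I_\tau$ be the Legendre transform of $\psi_\tau$, which is infinite outside $\calP(S)$. The stated inequalities follow, because $I_{\delta_0}=I$ and $\nu\mapsto D(\nu\|\nu\sigma)$ is convex and lower semicontinuous. The large deviation upper bound is that of the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ}.

If finite convex functions $\psi_j$ on $\R^S$ converge pointwise to a finite function $\psi$, then their Legendre transforms epi-converge \cite[Theorems 7.17 and 11.34]{RW}. In particular, $\limsup_j\inf_O\psi_j^*\leq\inf_O\psi^*$ for open $O$. This proves the last assertion.

For the large deviation lower bound, we truncate as in \cite{BM}. Let $\tau_d$ be $\tau$ conditioned on $[0,d]$. Then
\[
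\P^\tau_\s(\mathcal L_n\in O,\zeta>n)\geq\tau([0,d])^n\,\P^{\tau_d}_\s(\mathcal L_n\in O,\zeta>n).
\]
For the finitely supported law $\tau_d$, the principle with rate function $I_{\tau_d}$ is established in the proof of \cite[Theorem 4.2]{BM}. Since $\psi_{\tau_d}\to\psi_\tau$ pointwise, we conclude by letting $d\to\infty$.
\end{proof}

To finish, we return to the setting of the simulations in \cite{BM}, where $S$ has two points and $\tau_\eps(i)=\eps(1-\eps)^i$. Here $b$ is an eigenvector of $\sigma_*$ with eigenvalue $\alpha=\det\sigma_*$. So $\Psi(w)=\beta^2|w|^2/|1-\alpha w|^2$, where $\beta^2=\sum_sp(s)b(s)^2$. We have $\chi=\eps/(2-\eps)$, and $\hat\tau_\eps(\e^{\mathrm i\eps x})\to1/(1-\mathrm ix)$ as $\eps\to0$. For $\eps\leq1/2$ and over one period centered at $x=0$, the squared modulus of $\hat\tau_\eps(\e^{\mathrm i\eps x})$ is at most $C/(1+x^2)$. Theorem \ref{T:disp} and dominated convergence give
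\[
\log\rr(\tau_\eps)=\log R-\frac\eps2\Big(\sqrt{(1-\alpha)^2+\beta^2}-(1-\alpha)\Big)+o(\eps).
\]
For the matrix $\sigma=\left(\begin{smallmatrix}0.72&0.08\\0.18&0.58\end{smallmatrix}\right)$ used in \cite{BM}, one finds $r\approx0.7889$, $R\approx0.7903$, and $\log(R/\rr(\tau_\eps))\approx0.0018\,\eps$ for small $\eps$.

For the same matrix, $\gamma(1)\approx0.0015$ whereas $\gamma(1/2)\approx0.004$. By Theorem \ref{T:gain}(ii), the laws $(1-\eta)\delta_0+\eta\delta_1$ and $(1-\eta)\delta_1+\eta\delta_2$ therefore have different rates for small $\eta>0$. So $\rr(\tau)$ is not a function of $\chi$ alone, and \eqref{E:main} cannot be turned into an identity. We have not determined the best constants in \eqref{E:main}, nor the exact order of the error in Theorem \ref{T:disp}(i).

\end{document}
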